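\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}

\DeclareMathOperator{\Imag}{Im}

\title[A short proof of bound--antibound symmetry]
{A short proof of the semiclassical symmetry\\
of bound and antibound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dyatlov and Ghosh: on a half-line,
if a compactly supported potential is positive near the edge of its
support, then the bound and antibound states away from zero agree up to
$e^{-\delta/h}$. The proof shows that one real function, whose level sets
are these states, is exponentially steep.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real piecewise continuous function supported in $[0,B]$, and
let $h>0$. This note concerns the semiclassical Schr\"odinger operator
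$$
P(h)=-h^2\partial_x^2+V(x)
$$
on $(-\infty,B]$, with the Neumann condition at $B$. Its
\textbf{resonances} are the poles of the meromorphic continuation of
$(P(h)-\lambda^2)^{-1}$ from $\Imag\lambda>0$ to the complex plane; see
\cite{DZ} for background. A resonance $\lambda=ik$ with $k>0$ is known as
a bound state, and a resonance $\lambda=-ik$ as an antibound state. As in
\cite[Section~1]{DG}, we label both by $k$ and work with their standard
description by boundary conditions at $x=0$:

\begin{defi}
Let $k>0$, and let $u$ be a nonzero solution on $[0,B]$ of
\begin{equation}\label{e:equation}
(P(h)+k^2)u=0
\end{equation}
with $u_x(B)=0$. (Such a solution is unique up to a factor.) We call $k$
\begin{itemize}
\item a \textbf{bound state} if $hu_x(0)=ku(0)$;
\item a \textbf{Neumann eigenvalue} if $u_x(0)=0$;
\item an \textbf{antibound state} if $hu_x(0)=-ku(0)$.
\end{itemize}
\end{defi}

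No $k$ satisfies two of these conditions. Nevertheless, Bindel and
Zworski \cite{BZ} discovered that a rectangular barrier at the edge of
the support makes the bound and antibound states exponentially close as
$h\to0$. Dyatlov and Ghosh \cite{DG} extended this to arbitrary positive
barriers. We prove their theorem in the following, slightly more precise,
form.

\begin{theo}\label{t:main}
Assume the \textbf{bump condition}: for some $A>0$,
\begin{equation}\label{e:bump}
V(x)>0\quad\text{for }0<x\leq A.
\end{equation}
Fix $c_k>0$ and $0<\delta<2Ac_k$. Then there is $h_0>0$ with the following
property. If $h<h_0$, then every bound state, Neumann eigenvalue, or
antibound state in $[c_k,\infty)$ belongs to a triple
$$
k_+<k_0<k_-\leq k_++e^{-\delta/h},
$$
where $k_+$ is a bound state, $k_0$ is a Neumann eigenvalue, and $k_-$ is
an antibound state.
\end{theo}

Theorem~1 of \cite{DG} says that, for some $C,\delta>0$ and small $h$,
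each Neumann eigenvalue in a fixed interval $[c_k,C_k]$ is within
$Ce^{-\delta/h}$ of a bound state and of an antibound state, and each
bound or antibound state in that interval is within $Ce^{-\delta/h}$ of a
Neumann eigenvalue. Both assertions follow, with $C=1$ and with no need
for the upper bound $C_k$. Numerical evidence that some hypothesis like
\eqref{e:bump} is required can be found in \cite{BZ,DG}.

For the distribution of one-dimensional resonances in general, we refer
to Zworski \cite{Z} and Froese \cite{F}. Hitrik \cite{H} showed that
positive compactly supported potentials have no antibound states in the
semiclassical limit. Simon \cite{S} showed that on a half-line an odd
number of antibound states separates any two bound states. The following
consequence of Simon's result was reproved in \cite{DG}, and it also
comes out of our setup in a few lines.

\begin{theo}\label{t:simon}
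Let $V$ be any bounded real potential supported in $[0,B]$, and let
$h>0$. If $k_1<k_2$ are bound states, then there is an antibound state in
$(k_1,k_2)$.
\end{theo}

The idea behind Theorem~\ref{t:main} is to look at the single function
$$
F(k)=\frac{hu_x(0)}{ku(0)},
$$
which equals $1$, $0$, $-1$ at bound states, Neumann eigenvalues, and
antibound states respectively. Up to a bounded term, $-F'$ is
$2/h$ times the squared $L^2$ norm of $u/u(0)$ (Lemma~\ref{l:derivative}).
When $|F|\leq1$, the bump makes $u/u(0)$ exponentially large
(Lemma~\ref{l:growth}). So $F$ falls from $1$ to $-1$ over an
exponentially short interval.

Lemma~\ref{l:derivative} is the classical formula for the derivative of
the Weyl function. It is used for this problem in \cite[Section~2]{BZ},
and in polar coordinates in \cite[Lemma~4]{DG}. The positivity step in
Lemma~\ref{l:growth} is the counterpart of the invariant cone in
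\cite[Lemma~2]{DG}. What we change is the point of evaluation. Both
earlier proofs carry the boundary conditions to the inner edge of the
barrier. There one has to show that the resulting equations for $k$ are
exponentially close, prove separately that their roots are nondegenerate,
and then perturb the roots. At the outer edge $x=0$, one lower bound on
one solution replaces these three steps, and no upper bounds on
solutions are needed.

Section~2 contains the two lemmas, and Section~3 deduces the theorems.

\section{Preliminaries}

Let $u(x,k)$ solve \eqref{e:equation} with $u(B,k)=1$ and $u_x(B,k)=0$.
Both $u$ and $u_x$ are real and depend smoothly on $k>0$, and they never
vanish simultaneously. On the open set of $k>0$ where $u(0,k)\neq0$, put
$$
v(x,k)=\frac{u(x,k)}{u(0,k)},\qquad F(k)=\frac{hv_x(0,k)}{k}.
$$
Each of the three conditions in Definition~1 forces $u(0,k)\neq0$, so they
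are equivalent to $F(k)=1$, $F(k)=0$, and $F(k)=-1$ respectively.

\begin{lemm}\label{l:derivative}
Wherever $F$ is defined,
\begin{equation}\label{e:derivative}
F'(k)+\frac{F(k)}{k}=-\frac2h\int_0^B v(x,k)^2\,dx.
\end{equation}
\end{lemm}
\begin{proof}
Differentiating \eqref{e:equation} in $k$ gives
$h^2u_{kxx}=(V+k^2)u_k+2ku$, and hence
$$
h^2\partial_x(uu_{kx}-u_ku_x)=2ku^2.
$$
Integrate over $[0,B]$, using $u_k=u_{kx}=0$ at $x=B$, to get
$$
(kF)'=h\,\frac{uu_{kx}-u_ku_x}{u^2}\bigg|_{x=0}
=-\frac{2k}h\int_0^Bv^2\,dx.\qedhere
$$
\end{proof}

\begin{lemm}\label{l:growth}
Assume \eqref{e:bump}. Let $0<a<A/3$ and $\mu=\int_0^aV(y)\,dy>0$. If
$F(k)\geq-1$, then
$$
v(x,k)\geq\frac{\mu}{kh}\sinh\frac{k(A-3a)}h
\quad\text{for }A-a\leq x\leq A.
$$
\end{lemm}
\begin{proof}
Since $v(0)=1$ and $hv_x(0)=kF(k)$, variation of constants gives
$$
v(x)=\cosh\frac{kx}h+F(k)\sinh\frac{kx}h
+\frac1{kh}\int_0^x\sinh\frac{k(x-y)}h\,V(y)v(y)\,dy.
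$$
The first two terms add up to at least $e^{-kx/h}$. At a first zero of $v$
in $[0,A]$ the integral would be nonnegative, which is absurd. Thus $v>0$
on $[0,A]$, and the formula then shows that $v(y)\geq e^{-ky/h}$ there.

Now insert this bound into the integral and keep only the part
$0\leq y\leq a$. For such $y$ and $A-a\leq x\leq A$,
$$
e^{-ky/h}\sinh\frac{k(x-y)}h
=\frac{e^{k(x-2y)/h}-e^{-kx/h}}2
\geq\sinh\frac{k(A-3a)}h,
$$
because $x\geq x-2y\geq A-3a$. The lemma follows.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $0<c<c_k$ and $0<a<A/3$ with $2c(A-3a)=\delta$. Consider the closed
set
$$
S=\{k\geq c:\ |hu_x(0,k)|\leq k|u(0,k)|\}.
$$
It consists of those $k\geq c$ where $F$ is defined and $|F(k)|\leq1$.
Since $k^{-1}\sinh(kt)$ increases with $k$ for $t>0$,
Lemmas~\ref{l:derivative} and~\ref{l:growth} give
\begin{equation}\label{e:steep}
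-F'(k)\geq\frac{2a}h\Big(\frac\mu{ch}\sinh\frac\delta{2h}\Big)^2-\frac1c
\geq2e^{\delta/h}\quad\text{for all }k\in S,
\end{equation}
once $h$ is small. We also take $h$ so small that $e^{-\delta/h}<c_k-c$.

Let $k\geq c_k$ satisfy $F(k)\in\{1,0,-1\}$, and let $J$ be the connected
component of $S$ containing $k$. As $|F|\leq1$ on $J$, \eqref{e:steep}
shows that $J$ has length at most $e^{-\delta/h}$. So $J=[k_+,k_-]$ with
$c<k_+\leq k_-\leq k_++e^{-\delta/h}$.

If $F(k_+)<1$, then $F'(k_+)<0$ would give $|F|<1$ just to the left of
$k_+$, contradicting the maximality of $J$. Hence $F(k_+)=1$, and in the
same way $F(k_-)=-1$. Being strictly decreasing on $J$, the function $F$
has exactly one zero $k_0\in(k_+,k_-)$, and $k$ is one of $k_+,k_0,k_-$.
\end{proof}

The proof used the condition at $B$ only through the fact that the Cauchy
data there are real, nonzero, and independent of $k$. It therefore applies
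equally to the Dirichlet condition at $B$. Note also that $h_0$ does not
depend on the values of $V$ outside $[0,A]$.

\begin{proof}[Proof of Theorem~\ref{t:simon}]
By Lemma~\ref{l:derivative}, which needs no sign condition on $V$, the
function $kF(k)$ decreases on each interval where it is defined. Its
values at $k_1$ and $k_2$ are $k_1<k_2$, so $u(0,\cdot)$ has a first zero
$p$ in $(k_1,k_2)$. On $[k_1,p)$ the function $kF(k)$ is decreasing, and it
is unbounded since $u_x(0,p)\neq0$. Thus $F$ goes from $1$ to $-\infty$ on
this interval, and takes the value $-1$ on the way.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BZ} D.~Bindel and M.~Zworski,
\emph{Symmetry of bound and antibound states in the semiclassical limit},
Lett. Math. Phys. \textbf{81} (2007), 107--117; arXiv:math-ph/0702083.

\bibitem{DG} S.~Dyatlov and S.~Ghosh,
\emph{Symmetry of bound and antibound states in the semiclassical limit
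for a general class of potentials},
Proc. Amer. Math. Soc. \textbf{138} (2010), 3203--3210; arXiv:0911.4282.
Lemma numbers refer to the arXiv version.

\bibitem{DZ} S.~Dyatlov and M.~Zworski,
\emph{Mathematical Theory of Scattering Resonances},
Graduate Studies in Mathematics \textbf{200}, Amer. Math. Soc., 2019.

\bibitem{F} R.~Froese,
\emph{Asymptotic distribution of resonances in one dimension},
J. Differential Equations \textbf{137} (1997), 251--272.

\bibitem{H} M.~Hitrik,
\emph{Bounds on scattering poles in one dimension},
Comm. Math. Phys. \textbf{208} (1999), 381--411.

\bibitem{S} B.~Simon,
\emph{Resonances in one dimension and Fredholm determinants},
J. Funct. Anal. \textbf{178} (2000), 396--420.

\bibitem{Z} M.~Zworski,
\emph{Distribution of poles for scattering on the real line},
J. Funct. Anal. \textbf{73} (1987), 277--296.

\end{thebibliography}

\end{document}
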